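# The High Energy Law of TeV Muon Production in Cosmic Ray Cascades

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of TeV muons in an air shower is usually computed numerically for one interaction model at a time and then fitted by a power of the primary energy $E_0$. Here its behaviour is derived for a whole class of models, allowing for several hadron species, scaling violation, energy dependent cross sections and meson decay to all orders. The mean yield is $K h(E_0)/\rho(\bar X)$ up to a relative error $O(1/\bar X)$, where $h$ depends only on the inclusive spectra and $\rho(\bar X)$ is the air density at the mean production depth. For scaling models this gives $E_0^\beta/\ln E_0$ with an explicit coefficient, so no formula of Elbert's type is asymptotically correct for them. The dependence on the muon threshold and the limiting multiplicity distribution are also obtained.

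## 1. Introduction

Muon bundles recorded deep underground or in ice carry information on the energy and mass of cosmic ray primaries. Extracting it requires a description of hadronic collisions well outside the region covered by accelerators. It is therefore important to know which properties of these collisions the muons actually measure.

Battistoni [1] compared five Monte Carlo codes up to 2000 TeV. Away from threshold he found similar TeV muon yields and similar multiplicity distributions. A recent comparison of seven models [2] finds a spread of about 22% in the yield. Such results are commonly summarized by Elbert's formula [3], which for a nucleon reads

$$
\langle N_\mu\rangle\simeq\frac{\rm const}{E_\mu\cos\theta}\Big(\frac{E_0}{E_\mu}\Big)^{\alpha_1}\Big(1-\frac{E_\mu}{E_0}\Big)^{\alpha_2}. \tag{1}
$$

Here $E_\mu$ is the muon threshold and $\theta$ the zenith angle. A recent fit gives $\alpha_1=0.787$ [4]. Power laws also describe the simulations used by IceCube [5], and ref. [2] quotes exponents of 0.82 for TeV muons and 0.91 for GeV muons.

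The closest analytic work is that of Lipari [6]. Assuming Feynman scaling, constant cross sections and a small decay probability, he obtained the Mellin transform of the yield and inverted it numerically. He also observed that the yield grows slowly because mesons are produced in ever denser air. The logarithm found below is implicit in a branch point of his transform, but is not extracted there. For low energy muons, the power law comes from the Heitler–Matthews model [7], in which a depth dependent critical energy has also been considered [8]. The importance of the spectrum-weighted moment of order about 0.9 is stressed in [9]. Muon fluctuations were related to the first interaction in [10], and the universality of muon production was studied by simulation in [11].

The purpose of this work is to replace the fitted power law by a proved one, without the three assumptions of [6]. Section 2 defines the cascade and Section 3 the class of models. Section 4 studies a single line of descent, using standard tools from branching and renewal theory [12, 13]. The results for complete showers are proved in Section 5, and their limits are discussed in the Conclusions.

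## 2. High energy muons and the competition of decay with interaction

There are finitely many hadron species $j$. A hadron of energy $E$ has state $z=(j,\ell)$, where $\ell=\ln(E/E_*)$ and $E_*$ is a reference energy. The symbol $\int dz$ means $\sum_j\int d\ell$. Slant depth $X$ is measured in units of a typical interaction length. The primary is a nucleon in state $z_0$ at $X=0$.

Per unit depth, a hadron interacts at rate $1/\lambda(z)$ and decays at rate $d(z)/\rho(X)$. Here $\rho$ is the air density and $d(z)\propto1/E$ is the inverse decay length, which is zero for nucleons. A decay gives one counted muon with probability $p(z)$. This function contains the branching ratio, the decay kinematics and, if desired, survival through the rock. Other decay products are not followed. Different hadrons evolve independently.

The density is assumed to satisfy, for all $X>0$,

$$
cX\le\rho(X)\le CX,\qquad |\rho'(X)|+X|\rho''(X)|\le C. \tag{2}
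$$

This allows a varying temperature. In an isothermal atmosphere $d/\rho=\epsilon_j/(EX\cos\theta)$, with $\epsilon_\pi\simeq115$ GeV and $\epsilon_K\simeq850$ GeV. The ground is considered in Section 6.

Throughout, $c$, $C$ and $\delta$ are positive constants that may change from line to line. They depend on the data in the assumptions, but never on $E_0$.

## 3. Interaction models

Let $F_{ij}(E,x)\,dx$ be the mean number of hadrons $j$ with energy fraction in $dx$ produced when a hadron $i$ of energy $E$ collides with air. Short-lived resonances are replaced by their decay products. The models considered have the following properties.

1. **Bounds on the spectra.** For some $a\ge0$,
$$G_{ij}(x)\le F_{ij}(E,x)\le Cx^{-1-a}.$$
The $G_{ij}$ are continuous and positive on $(0,1)$, and the matrix $\int_0^1x^\alpha G_{ij}\,dx$ has largest eigenvalue 1 for some $\alpha>a$.

2. **Low energy continuation.** For $E\le E_*$, $F$ and $\lambda$ do not depend on $E$.

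3. **Cross sections.** $c\min(1,e^{-\ell})\le\lambda(z)\le C$.

4. **Fluctuations** (used only in Section 5.4). For some $0<s<\alpha$, the sum $\sum_kx_k^s$ over the secondaries of a collision has a uniformly bounded second moment.

Between the bounds in conditions 1 and 3, the energy dependence above $E_*$ is arbitrary. For orientation, the generator spectra fitted in [9] behave as $x^{-1.3}$ to $x^{-1.4}$ at small $x$, while the growth exponent is near 0.9.

For a fixed muon threshold, condition 2 is no restriction. One may place $E_*$ at the threshold, below which hadrons are irrelevant. It becomes a physical assumption only in Section 5.3.

## 4. Particle production along a line of descent

### 4.1 Loss of memory

For two states $z,z'$ put $y=\ell-\ell'$. Call a Markov chain $Z_n=(j_n,\ell_n)$ with decreasing $\ell_n$ *regular* if its transition density satisfies

$$
q(z,z')\le Ce^{-\delta y},\qquad q(z,z')\ge c_R>0\quad\text{for }1\le y\le R\text{ and every }R .
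$$

Let $u_z(z')=\mathbb E\sum_{n\ge0}q(Z_n,z')$ be the mean density of later visits when $Z_0=z$.

**Lemma 1.** *A regular chain has the following properties, uniformly in starting points and levels.*

*(a) The number of visits to a unit interval of $\ell$ has exponential tails. So does the overshoot at the first passage below a level.*

*(b) Two chains started at or above $b+t$ can be constructed so that their paths merge above $b$, except with probability at most $Ce^{-\delta t}$.*

*(c) There is a function $u$ with $c\le u\le C$ such that $|u_z(z')-u(z')|\le Ce^{-\delta y}$ for $y>0$.*

*Proof.* (a) Each step exceeds 1 with probability at least $c$, so the number of visits is dominated by a geometric variable. Summing over the unit intervals above the level, an overshoot larger than $t$ has probability at most $C\sum_{k\ge0}e^{-\delta(k+t)}$.

Fix $R$ such that overshoots are at most $R$ with probability at least $1/2$. A chain started at or above $b$ then visits $[b,b+R]$ with at least that probability.

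(b) Proceed in rounds. Run the upper chain until it is at or below the other. Then move both by one step, making the new states equal with the largest possible probability. If the gap before this step is at most $R$, both densities are at least $c_{R+2}$ on a common unit interval. Each round therefore succeeds with probability at least $c$.

In one round the lower level falls by at most an overshoot and two steps. This fall has a conditional exponential moment bounded by some $C_1$. The failure probability is thus at most $(1-c)^n+C_1^ne^{-\delta t}$ for every $n$. Take $n=\lfloor\eta t\rfloor$ with $\eta$ small.

(c) By (a) and summation over unit intervals, $\sum_nq(Z_n,z')$ has a bounded second moment. Its terms with $\ell_n>\ell'+t/2$ have total mean at most $Ce^{-\delta t/2}$. For two chains started at or above $\ell'+t$, the remaining terms coincide if the paths merge above $\ell'+t/2$. By (b) and the Cauchy–Schwarz inequality, the two densities differ by at most $Ce^{-\delta t}$. This gives the limit $u$, the rate and the upper bound. A visit to $[\ell'+1,\ell'+1+R]$ followed by one step gives $u\ge c_{R+1}/2$. ∎

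### 4.2 Spectrum-weighted moments and the growth function

Let $\mathsf Z_{ij}(\sigma)=\int_0^1x^\sigma F_{ij}(E_*,x)\,dx$. The largest eigenvalue of this positive matrix is continuous and strictly decreasing in $\sigma$. It is at least 1 at $\sigma=\alpha$ and tends to zero. It therefore equals 1 at a unique $\beta\ge\alpha$. Let $v$ and $\tilde v$ be the corresponding positive right and left eigenvectors, with $\sum_j v_j=1$.

Put $f(z,z')=xF_{jj'}(E,x)$ with $x=e^{-y}$, and define the growth function by

$$
h(z)=\int f(z,z')\,h(z')\,dz',\qquad h(z)=v_je^{\beta\ell}\ \text{ for }\ell\le0. \tag{3}
$$

For $\ell>0$ this is a Volterra equation with locally bounded kernel, so it has a unique locally bounded solution, which is positive. It involves neither cross sections, lifetimes nor the atmosphere.

**Lemma 2.** *For $y\ge0$, $\;ce^{-Cy}\le h(z')/h(z)\le Ce^{-\alpha y}$.*

*Proof.* Set $I(\ell)=\int_{\ell'<\ell}e^{ay}h(z')\,dz'$, which is finite because $\beta>a$. Condition 1 gives $h\le CI$. Since $I'=aI+\sum_jh$, it follows that $0\le I'\le CI$.

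Let $g$ be the positive right eigenvector of the matrix in condition 1. The chain with density $x^{1+\alpha}G_{jj'}(x)g_{j'}/g_j$ is regular. Since $F\ge G$, the function $h(z)e^{-\alpha\ell}/g_j$ is a positive supermartingale along it. For $t\ge1$, stop one step after the chain is first at or below $\ell-t+1+R$. The choice of $R$ in Lemma 1 gives

$$
h(z)\ge c\,e^{\alpha t}\int_{\ell-t-1<\ell'<\ell-t}h(z')\,dz' .
$$

Apply this at $t,t+1,\dots$ and use $\alpha>a$ to get $I(\ell-t)\le Ce^{-\alpha t}h(z)$. With $t=1$ and $I'\le CI$, this shows that $cI\le h\le CI$. Both claims now follow from the bounds on $I$. ∎

From now on $Z_n$ is the chain started at $z_0$ with density

$$
q(z,z')=f(z,z')\,h(z')/h(z).
$$

It is regular by Lemma 2. Write $h_0=h(z_0)$. The factors of $h$ cancel along a path, so in the cascade with decays switched off

$$
\Big\langle\sum_{\text{generation }n}\phi(\text{ancestry})\Big\rangle=h_0\,\mathbb E\,\frac{\phi(Z_0,\dots,Z_n)}{h(Z_n)} . \tag{4}
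$$

This is the usual many-to-one formula [12]. The function $\phi$ may also depend on the free paths and decay times attached to the ancestors.

### 4.3 Inelastic cross sections and depth

The $n$-th hadron of the line occupies the segment $[X_n,X_{n+1}]$, where $X_n=\sum_{k<n}\lambda(Z_k)\xi_k$ and the $\xi_k$ are independent exponential variables of mean 1. Define

$$
D(\ell)=\int_{0<\ell'<\ell}u(z')\lambda(z')\,dz',\qquad \bar X=D(\ell_0),\qquad\bar\rho=\rho(\bar X). \tag{5}
$$

The function $D$ is Lipschitz, so $\bar X\le C\ell_0$. Hence $e^{-\delta\ell_0}$ is smaller than any inverse power of $\bar X$. Below, $\bar X$ is taken larger than a fixed constant. Let $n_*$ be the first $n$ with $\ell_n\le0$, and let $\|\cdot\|_r$ denote the $L^r$ norm.

**Lemma 3.** *The variable $\Delta=\max_{n\le n_*}|X_n+D(\ell_n)-\bar X|$ satisfies $\|\Delta\|_r\le C_r\bar X^{1/2}$ for every $r\ge2$.*

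*Proof.* Let $V(z)$ be the mean of $X_{n_*}$ for a line started at $z$. By Lemma 1(c), $|V-D|\le C$. The process $M_n=X_n+V(Z_n)$, stopped at $n_*$, is a martingale.

Cut $(0,\ell_0]$ into $\lceil\bar X\rceil$ blocks, on each of which $D$ increases by at most 1. Let $T$ be the depth accumulated while the line is in one block. Since $u_z\le Cu$ and $\lambda\le C$, the sum of the $m$-th powers of the free paths in that block has mean at most $C_m$ from any starting state. Expanding a power of $T$ into ordered sums and using the Markov property shows that all moments of $T$ are bounded.

The change of $M$ between the first passages below the two ends of a block is at most $T+C(1+\text{two overshoots})$. It therefore has bounded moments too. Burkholder's inequality [14] states that martingale differences $\zeta_i$ obey $\|\sum\zeta_i\|_r^2\le C_r\sum\|\zeta_i\|_r^2$. Thus $\|M_{n_*}-M_0\|_r\le C_r\bar X^{1/2}$. Doob's maximal inequality [14] gives the same bound for the maximum. ∎

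## 5. Shower calculations

Let $\Lambda(X)=\int_0^X(d/\rho)\,dX'$ along the line. The probability that the line ends by the decay of its $n$-th hadron is $P_n=e^{-\Lambda(X_n)}-e^{-\Lambda(X_{n+1})}$. Equation (4) gives the exact formula

$$
\langle N_\mu\rangle=h_0\,\mathbb E\,Y,\qquad 
Y=\sum_n\frac{p(Z_n)}{h(Z_n)}P_n=\sum_nw(Z_n)\int_{X_n}^{X_{n+1}}\frac{e^{-\Lambda(X)}}{\rho(X)}\,dX, \tag{6}
$$

where $w=pd/h$. Since $\sum P_n\le1$, one always has $Y\le\sup(p/h)$.

### 5.1 The mean yield

**Theorem 1.** *Assume conditions 1–3. Fix $p$ with $p=0$ for $E\le E_*$, and suppose that*

$$
K=\int u(z)\,\lambda(z)\,w(z)\,dz>0 .
$$

*Then*

$$
\boxed{\ \langle N_\mu\rangle=\frac{K\,h_0}{\rho(\bar X)}\,\Big[1+O(1/\bar X)\Big].\ } \tag{7}
$$

*The production depth of the counted muons has mean $\bar X+O(1)$ and variance $O(\bar X)$. If two models agree below an energy $E_1$, their constants $K$ differ by $O((E_*/E_1)^\delta)$.*

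*Proof.* By Lemma 2, $p/h\le Ce^{-\alpha\ell}$ and $w\le Ce^{-(1+\alpha)\ell}$. Both vanish for $\ell\le0$, so $Y\le C$. By Lemma 1(a), the variable

$$
\Omega=\sum_{n<n_*}e^{-\min(\alpha,1)\,\ell_n}(1+\xi_n)
$$

has bounded moments of all orders.

*Step 1: moments without decay.* Put $\mathcal M[\phi]=\mathbb E\sum_nw(Z_n)\int_{X_n}^{X_{n+1}}\phi(X)\,dX$. Lemma 1(c) gives

$$
\mathcal M[1]=\int u_{z_0}\lambda w\,dz=K+O(e^{-\delta\ell_0}). \tag{8}
$$

Writing $X_n$ as a sum over ancestors,

$$
\mathcal M[X]=\int_{0<\ell<\ell_0}dz\,\lambda(z)w(z)\int_{\ell<\ell'<\ell_0}dz'\,u_{z_0}(z')\lambda(z')\,u_{z'}(z)+O(1).
$$

The $O(1)$ term accounts for the first and last segments. By Lemma 1(c), the inner integral is $u(z)[\bar X-D(\ell)]+O(1)$. Hence $\mathcal M[X]=K\bar X+O(1)$.

On a segment with $n<n_*$ one has $|X-\bar X|\le\Delta+D(\ell_n)$. Therefore

$$
\mathcal M[X-\bar X]=O(1),\qquad\mathcal M[(X-\bar X)^2]\le C\,\mathbb E[\Omega(1+\Delta^2)]=O(\bar X). \tag{9}
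$$

*Step 2: early decays.* For $b>0$, let $B_b$ be the part of $\Lambda$ accumulated while $\ell_n>b$. The primary contributes nothing. By (2), segment $n\ge1$ contributes at most

$$
Ce^{-\ell_n}\ln\frac{X_{n+1}}{X_n}\le Ce^{-\ell_n}\ln\Big(1+\frac{\lambda(Z_n)\xi_n}{\lambda(Z_{n-1})\xi_{n-1}}\Big).
$$

By condition 3, its average over the $\xi$'s is at most $Ce^{-\ell_n}(1+\ell_{n-1})$. Lemma 1(a) and the exponential tail of $q$ then give

$$
\mathbb E\,B_b\le C\int_b^\infty e^{-\ell}(1+\ell)\,d\ell\le Ce^{-b/2}. \tag{10}
$$

Take $b=A\ln\bar X$ and define the event $\mathcal G=\{\Delta\le\bar X^{3/5},\ B_b\le1/\bar X\}$. By Lemma 3 and (10), $\mathbb P(\mathcal G^c)$ is smaller than any prescribed inverse power of $\bar X$ when $A$ is large enough. So is the sum of the terms of $Y$ with $\ell_n>b$, which is at most $Ce^{-\alpha b}$.

We may thus restrict (6) to $\mathcal G$ and to segments with $0<\ell_n\le b$. The moment bounds on $\Omega$ and $\Delta$ allow the same restriction in (8) and (9).

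*Step 3: expansion.* On the remaining segments, $|X-\bar X|\le2\bar X^{3/5}$ and $\Lambda\le C(1+\Omega)/\bar X$. By (2),

$$
\frac{\bar\rho\,e^{-\Lambda}}{\rho(X)}=1-\frac{\rho'(\bar X)}{\bar\rho}(X-\bar X)+O\Big(\frac{(X-\bar X)^2}{\bar X^2}+\frac{1+\Omega}{\bar X}\Big). \tag{11}
$$

Inserting this in (6) and using (8) and (9) gives $\bar\rho\,\mathbb EY=K+O(1/\bar X)$, which is (7). An extra factor $X-\bar X$ or $(X-\bar X)^2$ in the integrand gives $O(1)$ or $O(\bar X)$ respectively. This proves the statements on depth.

Finally, two models that agree below $E_1$ have the same $h$ and $q$ there. Both functions $u$ are within $Ce^{-\delta(\ell_1-\ell)}$ of the same $u_{z_1}$. The exponential decrease of $w$ gives the last claim. ∎

For later use, (9) and (11) also give

$$
\mathbb E\,|\bar\rho\,Y-Y_0|\le C\bar X^{-1/2},\qquad Y_0=\sum_nw(Z_n)\lambda(Z_n)\xi_n . \tag{12}
$$

### 5.2 The replacement for Elbert's formula

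Count the muons above a fixed $E_\mu$ from two-body decays, with branching ratios $\mathrm{Br}_j$ and $r_j=m_\mu^2/m_j^2$.

**Corollary.** *Let $F$ and $\lambda$ be independent of energy and let the atmosphere be isothermal. With $L=\ln(E_0/E_\mu)$,*

$$
\boxed{\ \langle N_\mu\rangle=\frac{\mathcal K}{E_\mu\cos\theta}\;\frac{(E_0/E_\mu)^\beta}{\ln(E_0/E_\mu)}\;\Big[1+O(1/L)\Big],\ } \tag{13}
$$

*where, with $N$ denoting the primary nucleon,*

$$
\mathcal K=\sum_j\omega_j\,\mathrm{Br}_j\,\epsilon_j\,\frac{1-r_j^{\beta+2}}{(\beta+1)(\beta+2)(1-r_j)},\qquad
\omega_j=\frac{v_N\,\tilde v_j\lambda_j}{\sum_i\tilde v_iv_i\lambda_i}. \tag{14}
$$

*Proof.* Take $E_*=E_\mu$. Then $h=v_je^{\beta\ell}$ everywhere, and $u=u_j$ is independent of $\ell$ by translation invariance. Let $\ell_0\to\infty$ in

$$u_{z_0}(z')=q(z_0,z')+\int u_{z_0}(z)q(z,z')\,dz.$$

This gives $u_j=\sum_iu_i\mathsf Z_{ij}(\beta)v_j/v_i$, so $u_j\propto\tilde v_jv_j$. Since $\bar X=L\sum_j u_j\lambda_j$, the normalization of $u$ cancels in (7).

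The muon energy fraction is uniform on $[r_j,1]$. Hence

$$
\int\frac{dE}{E}\,\frac{p_j(E)}{E^{\beta+1}}=\frac{\mathrm{Br}_j}{(\beta+1)E_\mu^{\beta+1}}\int_{r_j}^1\frac{x^{\beta+1}\,dx}{1-r_j}.
$$

Substitution in (7) gives (13) and (14). ∎

The ratio of (13) to (1) tends to zero if $\alpha_1\ge\beta$ and to infinity if $\alpha_1<\beta$. No choice of constants in (1) is therefore asymptotically correct.

If the spectra scale but the cross sections rise, (7) gives a yield proportional to $E_0^\beta\big/\sum_ju_j\int_0^{L}\lambda_j\,d\ell$. For cross sections growing as $\ln E$, this behaves as $E_0^\beta/\ln\ln E_0$.

Table 1 shows the size of the effect, using the yields published in [1]. Between 200 and 2000 TeV, the logarithm in (13) lowers the apparent exponent by $\log_{10}(\ln2000/\ln200)=0.157$.

**Table 1.** Mean number of muons above 1 TeV from protons at $\theta=30^\circ$, taken from [1], and the exponents inferred from them.

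| Code | 200 TeV | 2000 TeV | Pure power | $\beta$ from (13) |
|---|---|---|---|---|
| HEMAS | 1.29 | 6.44 | 0.70 | 0.86 |
| DPMJET | 1.17 | 6.90 | 0.77 | 0.93 |
| QGSJET | 1.17 | 6.79 | 0.76 | 0.92 |
| VENUS | 1.28 | 7.43 | 0.76 | 0.92 |
| SIBYLL | 1.11 | 5.99 | 0.73 | 0.89 |

The inferred $\beta$ is close to the value 0.9 familiar from GeV muons [2, 9]. The normalization is also of the right size. At $\beta=0.9$, (14) gives $\mathcal K\simeq(39\,\omega_\pi+103\,\omega_K)$ GeV, while the 2000 TeV column corresponds to 42–52 GeV. This is only an illustration, since the codes do not scale exactly and the $O(1/L)$ term has been dropped.

### 5.3 Lower thresholds

At lower thresholds decay is no longer rare. The atmosphere still acts through the single number $\bar\rho$. Let $N^{\rm uni}_p(z_0,\rho)$ be the mean yield in a uniform medium of density $\rho$.

**Theorem 2.** *Assume conditions 1–3. For every $p$ that vanishes below some positive energy, the limit*

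$$\Psi_p(\rho)=\lim_{E_0\to\infty}N_p^{\rm uni}(z_0,\rho)/h_0$$

*exists. For any fixed $A_0,r>0$, uniformly over all $p$ that vanish below $E_*\bar X^{-A_0}$,*

$$
\langle N_\mu\rangle=h_0\Big\{\Psi_p(\bar\rho)\big[1+O(\bar X^{-1/3})\big]+O(\bar X^{-r})\Big\}. \tag{15}
$$

*Proof.* Formula (6) holds in the uniform medium, where $\mathbb E B^{\rm uni}_b\le Ce^{-b}/\rho$. Couple two lines started at or above $\ell_0$ as in Lemma 1(b), with $b=\ell_0/2$. When they merge, their values of $Y^{\rm uni}$ differ by at most $2\sup(p/h)$ times the sum of their values of $B^{\rm uni}_b$. The limit therefore exists, and

$$
|N^{\rm uni}_p/h_0-\Psi_p(\rho)|\le C\sup(p/h)\,(1+1/\rho)\,e^{-\delta\ell_0}. \tag{16}
$$

For the functions $p$ in (15), $\sup(p/h)\le C\bar X^{\beta A_0}$. The right side of (16) at $\rho=\bar\rho$ is then $O(\bar X^{-r})$.

It remains to compare $Y$ with $Y^{\rm uni}$ at density $\bar\rho$ on the same line. Take $b=A\ln\bar X$ with $A$ large, and add two requirements to $\mathcal G$:

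- $B_b^{\rm uni}\le1/\bar X$;
- the depth accumulated while $-A_0\ln\bar X\le\ell_n\le0$ is at most $\bar X^{3/5}$.

By Lemma 1(a), each norm of this last depth is $O(\ln\bar X)$. As in Step 2, the complement of $\mathcal G$ and the segments above $b$ contribute $O(\bar X^{-r})$ in both media.

On the remaining segments $\rho(X)=\bar\rho\,[1+O(\bar X^{-2/5})]$, so

$$
\Lambda=\Lambda^{\rm uni}\,[1+O(\bar X^{-2/5})]+O(1/\bar X).
$$

While $\Lambda^{\rm uni}\le\bar X^{1/15}$, the two integrands in (6) agree within a factor $1+O(\bar X^{-1/3})$. A later decay on these segments has probability at most $C\exp(-\bar X^{1/15})$ in either medium. This proves (15). ∎

For sharp thresholds below any fixed energy, Theorem 1 gives $\langle N_\mu\rangle/h_0\ge c/\bar X$, so the last term of (15) is negligible. The factor $h_0$ then cancels in the ratio of the yields at two thresholds. Moreover, by (16), $\Psi_p(\bar\rho)$ is determined to this accuracy by collisions below $E_*\bar X^{C}$. All collisions above that energy affect the mean muon counts only through $h_0$ and $\bar X$.

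In a scaling model with constant cross sections, the uniform cascade is unchanged when all energies are multiplied by a factor and $\rho$ is divided by it. Hence there is a function $\Phi$ such that

$$
\langle N_\mu(>E_\mu)\rangle=(E_0\bar\rho)^\beta\,\Phi(E_\mu\bar\rho)\,[1+O(\bar X^{-1/3})]. \tag{17}
$$

The muon spectrum has a fixed shape, which moves to lower energy as $1/\bar\rho$.

Suppose the threshold is a fixed fraction of the energy at which the pion decay and interaction lengths are equal at density $\bar\rho$. Then $E_\mu\bar\rho$ is constant, and in an isothermal atmosphere the yield grows as $(E_0\ln E_0)^\beta$. Its ratio to the TeV yield grows as $(\ln E_0)^{1+\beta}$. One hadronic exponent thus produces two different apparent slopes, ordered as in [2].

### 5.4 The multiplicity distribution

Generate the cascade without decays, and obtain the real shower by removing the descendants of each hadron that decays. On the cascade without decays, define

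$$
W_n=\frac1{h_0}\sum_{\text{generation }n}h(z).
$$

By (3), this is a positive martingale of mean 1, of the type studied in [15]. Call its limit $W$. The first term $W_1$ is essentially the first-interaction variable of [10]. The next result is analogous to Nerman's law of large numbers [16], with energy dependence and the atmosphere included.

**Theorem 3.** *Under the assumptions of Theorem 1 and condition 4,*

$$
\Big\langle\,\Big|\frac{N_\mu}{\langle N_\mu\rangle}-W\Big|\,\Big\rangle=O(\bar X^{-1/2}). \tag{18}
$$

*The variable $W$ does not depend on the cross sections, the atmosphere, the zenith angle or the detector response $p$.*

*Proof.* Each step of the line exceeds 1 with probability at least $c$. Hence $\mathbb E\,e^{-s(\ell_0-\ell_n)}\le\gamma^n$ for some $\gamma<1$. Different hadrons branch independently, so Lemma 2, condition 4 and (4) give

$$
\langle(W-W_n)^2\rangle\le C\sum_{k\ge n}\mathbb E\,\frac{h(Z_k)}{h_0}\le C\gamma^n. \tag{19}
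$$

Let $\mu(z,X)$ be the mean yield of a hadron born in state $z$ at depth $X$. Then

$$\mu(z,X)\le Ch(z)/[1+D(\ell)].$$

For bounded $D$ this follows from $Y\le C$. For large $D$, repeat Steps 2 and 3 as an upper bound, using $e^{-\Lambda}\le1$ and $\rho\ge cD(\ell)$ on the retained segments. No condition on $B_b$ is needed.

Let $N_n$ be the conditional mean of $N_\mu$ given the shower up to the birth of generation $n$. The difference $N_{k+1}-N_k$ is a sum of conditionally independent centred terms, one for each hadron of generation $k$. Such a hadron either gives at most one muon or is replaced by its secondaries. Since $1+D(\ell)\le C(1+y)[1+D(\ell')]$, the mean yields of those secondaries sum to at most

$$
\frac{C\,h(z)}{1+D(\ell)}\sum_ix_i^s .
$$

Also $p\le Ch^2/(1+D)^2$. Each term therefore has variance at most $Ch^2/(1+D)^2$, and (4) gives

$$
\langle(N_\mu-N_n)^2\rangle\le\frac{Ch_0^2}{\bar X^2}\sum_{k\ge n}\mathbb E\big[e^{-\alpha(\ell_0-\ell_k)}(1+\ell_0-\ell_k)^2\big]\le\frac{Ch_0^2}{\bar X^2}\,\gamma^n. \tag{20}
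$$

Choose $n=\lfloor\eta\ell_0\rfloor$ with $\eta$ small. The exponential moments of the steps give $\mathbb P(\ell_n\le\ell_0/2)\le Ce^{-\delta\ell_0}$. By (10), the probability that the line decays before generation $n$ obeys the same bound.

Let $\mathbb E_n$ denote conditioning on the states and depths of the line up to the birth of generation $n$. Apply the triangle inequality hadron by hadron, and then (4). Since $p/h$ and $\mu/h$ are bounded,

$$
\Big\langle\Big|\frac{\bar\rho N_n}{h_0}-KW_n\Big|\Big\rangle\le\mathbb E\,\big|\bar\rho\,\mathbb E_nY-K\big|+C\bar\rho\,e^{-\delta\ell_0}.
$$

By (12), $\bar\rho\,\mathbb E_nY$ can be replaced by $\mathbb E_nY_0$ at a cost $C\bar X^{-1/2}$.

When $\ell_n>\ell_0/2$, the terms of $Y_0$ up to generation $n$ sum to at most $Ce^{-\ell_0/2}\Omega$. The later terms have conditional mean $K+O(e^{-\delta\ell_0})$, as in (8). The complementary event contributes $O(e^{-\delta\ell_0})$ by the Cauchy–Schwarz inequality, since $Y_0\le C\Omega$. The right side above is therefore $O(\bar X^{-1/2})$. Combining this with (7), (19) and (20) proves (18). ∎

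Suppose the joint distribution of species and energy fractions in a collision is independent of energy. Then the law of $W$ is independent of $E_0$, and (18) proves KNO scaling of the muon multiplicity as $\bar X\to\infty$.

Its width follows by conditioning on the first collision. Let $U_i=v_iW$ for a primary of species $i$. Then $U_i=\sum_kx_k^\beta U^{(k)}$, where the $U^{(k)}$ are conditionally independent copies of $U_{j_k}$. Taking variances,

$$
\mathrm{Var}\,W=\frac1{v_N^2}\sum_i\big[(1-\mathsf Z(2\beta))^{-1}\big]_{Ni}\ \mathrm{Var}_i\Big(\sum_kv_{j_k}x_k^\beta\Big), \tag{21}
$$

where $\mathrm{Var}_i$ refers to a single collision of species $i$.

## 6. Conclusions

For the whole class of Section 3, the TeV muon yield is a hadronic growth factor divided by the air density at the mean production depth, with a controlled error. In scaling models the power law (1) is replaced by (13). The normalized multiplicity is governed by a variable that depends only on how collisions share energy.

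These results bear on the question, left open in [1], of whether muon data can discriminate between interaction models. Far above threshold, the mean counts at all the thresholds considered reveal only two numbers about the highest energy collisions, $h_0$ and $\bar X$. A change in those collisions that leaves $\bar X$ fixed multiplies the TeV and low energy yields by the same factor. Further information has to come from the fluctuations, from other observables, or from primaries near threshold, as proposed in [1].

The results have several limitations.

- The constants in the error terms have not been evaluated, and $\bar X$ is only a few interaction lengths at PeV energies. The formulae do not replace numerical calculations there.
- If cross sections ultimately grow as $\ln^2E$, then $\bar X$ tends to a finite value and the error bounds no longer tend to zero.
- The atmosphere was taken to be unbounded. By Theorem 1 and Chebyshev's inequality, a ground level at depth $X_g>\bar X$ removes at most a fraction $C\bar X/(X_g-\bar X)^2$ of the TeV muons. The laws therefore apply to showers whose muon production is contained in the air.
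- Muon decay in flight, which matters at GeV energies, is not included. The lateral separations studied in [1] have not been treated.
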